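# The Gigli–Mantegazza flow to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gigli–Mantegazza metric $\tilde g_t$ is the pullback of the Wasserstein metric by the heat kernel. We prove that it has a complete short-time expansion with local coefficients on every complete manifold with Ricci curvature bounded below, and we compute the third coefficient. On closed manifolds we prove that $\tilde g_t$ is smooth up to $t=0$, and we give an exact criterion for the order of its Gromov–Hausdorff distance from Ricci flow. In every dimension $n\ge6$ we construct a nonflat closed manifold on which the two flows agree to second order and separate at third order.

## 1. Introduction and results

Let $(M^n,g)$ be complete and connected, with $\operatorname{Ric}\ge-\kappa g$ for some $\kappa\ge0$. Let $P_t=e^{t\Delta}$ be the heat semigroup and $p_t$ its kernel. Gigli and Mantegazza [GM] pull back the quadratic Wasserstein metric by $x\mapsto p_t(x,\cdot)\,d\mathrm{vol}$. The result is

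$$
\tilde g_t(v,v)=\sup_{f\in C_c^\infty(M)}\big\{2\,d(P_tf)_x(v)-P_t|\nabla f|^2(x)\big\},\qquad v\in T_xM. \tag{1}
$$

This form of the definition is from the proof of [GM, Proposition 3.7]. Kong and Zhu [KZ] use it on noncompact manifolds. When $M$ is closed, $g_t$ denotes the Ricci flow starting at $g$, and

$$\delta(t)=d_{\rm GH}\big((M,\tilde g_t),(M,g_t)\big).$$

We use orthonormal frames and sum over repeated indices. The metric $g$ identifies vectors with covectors, and 2-tensors with endomorphisms. Our conventions are

$$
[\nabla_a,\nabla_b]\omega_c=-R_{abcd}\omega_d,\quad \rho_{bc}=\operatorname{Ric}_{bc}=R_{abca},\quad \mathcal Q_{ij}=R_{abci}R_{abcj},\quad \mathcal S_{ij}=\rho_{ab}R_{aijb}.
$$

### Previous results

The following results concern closed manifolds.

- Gigli and Mantegazza proved that $\tilde g_t$ is smooth for $t>0$ and has initial derivative $-2\rho$ in an integrated sense. They left open the regularity at $t=0$ [GM, Introduction and Remark 4.3].
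- Sturm [S, Theorem 3.5] proved the first-order formula pointwise.
- The best result I know of is Gang's [G, Theorem 1.1]:

$$
\tilde g_t=g-2t\rho+t^2\big(-\Delta\rho+2\rho^2-\tfrac23\mathcal Q\big)+O_{C^0}(t^3).
$$

Gang deduced that $\tilde g_t-g_t=t^2D_2+O_{C^0}(t^3)$, where $D_2=2\mathcal S-\frac23\mathcal Q$, and that $\delta(t)=O(t^2)$. He showed that this order is attained by round spheres. He also showed that $D_2=0$ forces flatness if $n\le3$ or $\rho=0$.

### New results

A *curvature polynomial of weight $w$* is a universal linear combination of contractions of products $\nabla^{l_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{l_m}\mathrm{Rm}$ with $\sum(l_i+2)=w$. The iterated gradients are

$$
\Gamma_1(u)=|\nabla u|^2,\qquad \Gamma_{k+1}(u)=\tfrac12\Delta\Gamma_k(u)-\Gamma_k(u,\Delta u),
$$

where $\Gamma_k(\cdot,\cdot)$ is the polarization of $\Gamma_k$.

**Theorem A (all orders).** *There are curvature polynomials $A_0=g,A_1,A_2,\dots$, with $A_k$ of weight $2k$, with the following property. Let $(M,g)$ be complete with $\rho\ge-\kappa g$. Let $N\ge2$, $x\in M$ and $0<r<\operatorname{inj}(x)$, and suppose $|\nabla^l\mathrm{Rm}|\le\Lambda$ on $B(x,r)$ for $l\le4N$. Then at $x$*

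$$
\Big|\tilde g_t-\sum_{k<N}t^kA_k\Big|\le Ct^N\qquad(0<t\le T),
$$

*where $C,T>0$ depend only on $n,N,\kappa,r,\Lambda$. The coefficients are determined by the finite-dimensional problem*

$$
\tilde g_t^{-1}(\xi,\xi)=\min_{du(x)=\xi}\ \sum_{k<N}\frac{(2t)^k}{k!}\Gamma_{k+1}(u)(x)+O(t^N|\xi|^2). \tag{2}
$$

*For $k\ge1$, every term of $A_k+\frac2{k!}\Delta^{k-1}\rho$ has at least two curvature factors.*

**Theorem B (smoothness).** *If $M$ is closed, then $\tilde g_t$, with $\tilde g_0=g$, is $C^\infty$ on $[0,\infty)\times M$. The expansion therefore holds in every $C^m$ norm and can be differentiated in $t$. In the same sense,*

$$\tilde g_t-g_t\sim\sum_{k\ge2}t^kD_k,$$

*where $D_k$ is a curvature polynomial of weight $2k$ with no term linear in the curvature.*

So the cancellation of $\Delta\rho$ found in [G] has an analogue at every order.

To state the third coefficient, put $\beta=\frac12\Delta\rho+\rho^2$ and

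$$
Y_{ijk}=\nabla_i\rho_{jk}+\nabla_j\rho_{ik}-\nabla_k\rho_{ij},\qquad Z_{ijk}=2\nabla_i\rho_{jk}+2\nabla_j\rho_{ik}-\nabla_k\rho_{ij}.
$$

For a vector $\xi$, let $Y\xi$ and $Z\xi$ be the contractions in the last index, and put

$$
\Theta_{aij}=-\tfrac13(R_{aijk}+R_{ajik})\xi_k,\qquad \Psi_{baij}=\nabla_bR_{aijk}\,\xi_k .
$$

**Theorem C (third order).** *In the setting of Theorem A, $\tilde g_t^{-1}=I+tB_1+t^2B_2+t^3B_3+O(t^4)$, where*

$$
B_1=2\rho,\qquad B_2=2\beta+\tfrac23\mathcal Q,\qquad B_3(\xi,\xi)=\tfrac43\Phi(\xi)-\tfrac12|Z\xi|^2,
$$

$$
\begin{aligned}
\Phi(\xi)={}&\tfrac12|\Psi|^2-\tfrac1{24}|\nabla_\xi\mathrm{Rm}|^2+\rho_{ab}\Theta_{aij}\Theta_{bij}+5\rho_{ij}\Theta_{abi}\Theta_{abj}\\
&-4R_{kijl}\Theta_{aij}\Theta_{akl}-4R_{baik}\Theta_{aij}\Theta_{bkj}\\
&+\nabla_a(Y+Z)_{ijk}\Theta_{aij}\xi_k+\tfrac12\langle Y\xi,Z\xi\rangle+\big(\tfrac12\Delta\beta+\beta\rho\big)(\xi,\xi).
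\end{aligned}
$$

*Hence $A_3=-B_3+B_1B_2+B_2B_1-B_1^3$.*

The identity $A_2=B_1^2-B_2$ recovers Gang's coefficient.

**Theorem D (Gromov–Hausdorff order).** *Let $M$ be closed and $k\ge2$, and suppose $D_j=0$ for $2\le j<k$. If $D_k=\mathcal L_Xg$ for a smooth vector field $X$, then $\delta(t)=O(t^{k+1})$. Otherwise there are $c,C>0$ with $ct^k\le\delta(t)\le Ct^k$ for all small $t$.*

The trace of a Lie derivative of $g$ integrates to zero, and $\operatorname{tr}D_2=2|\rho|^2-\frac23|\mathrm{Rm}|^2$. Thus $\delta(t)\asymp t^2$ whenever $\int(3|\rho|^2-|\mathrm{Rm}|^2)\ne0$. This covers all nonflat closed surfaces and all nonflat closed Ricci-flat manifolds.

**Theorem E (second-order rigidity fails).** *For every $n\ge6$ there is a nonflat homogeneous metric on $S^3\times S^3\times T^{n-6}$ with $D_2=0$, $D_3\ne0$ and $\delta(t)\asymp t^3$.*

I do not know whether such examples exist in dimensions 4 and 5.

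The proof in [G] approximates the maximizer in (1) using a heat kernel parametrix. We instead prove a higher-order version of the Bakry–Émery gradient estimate by the maximum principle. The idea of expanding semigroup quantities in the $\Gamma_k$ is due to Ledoux [L], who applied it to variances and entropies.

### Facts used

**(H1)** For $f\in C_c^\infty(M)$ one has [BGL, Theorem 4.7.2]

$$|\nabla P_tf|^2\le e^{2\kappa t}P_t|\nabla f|^2,\qquad P_tf^2-(P_tf)^2\le2te^{2\kappa t}P_t|\nabla f|^2.$$

**(H2)** If $V$ is bounded and smooth on $[0,T]\times M$ and $(\partial_t-\Delta)V\le0$, then $V(t,\cdot)\le P_tV(0,\cdot)$ [D].

**(H3)** If $M$ is closed, then for $m\ge1$ and $0<t\le1$ one has [H, ST]

$$|\nabla_x^m\log p_t(x,y)|\le C_m\big(t^{-1/2}+d(x,y)/t\big)^m .$$

## 2. The finite-dimensional problem

In Sections 2–4 we fix the data of Theorem A and put $\Omega=B(x,r)$. Positive constants $c,C,T$ depend only on $n,N,\kappa,r,\Lambda$, and $T\le1$. After shrinking $r$ by a controlled amount, normal coordinates on $\Omega$ are uniformly bi-Lipschitz and have bounded covariant derivatives up to order $4N$.

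For a quadratic differential expression $\mathcal F$, define $\square\mathcal F(u)=\frac12\Delta\mathcal F(u)-\mathcal F(u,\Delta u)$. Then $\Gamma_{k+1}=\square\Gamma_k$, and

$$
(\partial_t-\Delta)\mathcal F(u)=-2\,\square\mathcal F(u)\quad\text{if }\partial_tu=\Delta u. \tag{3}
$$

Write $*$ for universal linear combinations of contractions. The Ricci identity gives

$$
\mathcal C_ju:=\Delta\nabla^ju-\nabla^j\Delta u=\sum_{i=1}^j\nabla^{j-i}\mathrm{Rm}*\nabla^iu .
$$

For a tensor field $E$, the product rule gives

$$
\begin{aligned}
\square\big[E(\nabla^iu,\nabla^ju)\big]={}&E(\nabla_a\nabla^iu,\nabla_a\nabla^ju)+\tfrac12(\Delta E)(\nabla^iu,\nabla^ju)\\
&+(\nabla_aE)(\nabla_a\nabla^iu,\nabla^ju)+(\nabla_aE)(\nabla^iu,\nabla_a\nabla^ju)\\
&+\tfrac12E(\mathcal C_iu,\nabla^ju)+\tfrac12E(\nabla^iu,\mathcal C_ju).
\end{aligned}\tag{4}
$$

Define the *degree* of a monomial to be its number of curvature factors plus its number of factors $\nabla^ju$ with $j\ge2$.

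**Lemma 1.** *With $\mathcal R_w$ denoting curvature polynomials of weight $w$,*

$$
\Gamma_k(u)=|\nabla^ku|^2+\sum_{1\le i\le j\le k-1}\mathcal R_{2k-i-j}*\nabla^iu*\nabla^ju .
$$

*For $k\ge1$, the difference $\Gamma_{k+1}(u)-2^{1-k}(\Delta^{k-1}\rho)(\nabla u,\nabla u)$ is a sum of monomials of degree at least two.*

*Proof.* We have $\square|\nabla^ku|^2=|\nabla^{k+1}u|^2+\langle\nabla^ku,\mathcal C_ku\rangle$. By (4), $\square$ raises the order of each factor of $u$ by at most one. It raises the sum of the curvature weight and these two orders by two. This proves the first claim by induction.

For $k=1$, the second claim is Bochner's formula $\Gamma_2=|\nabla^2u|^2+\rho(\nabla u,\nabla u)$. By (4), $\square$ never lowers the degree. If $E=\Delta^{k-1}\rho$ and $i=j=1$, the only term of degree one in (4) is $\frac12(\Delta E)(\nabla u,\nabla u)$. Induction finishes the proof. ∎

For $K\ge0$, put

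$$
H_s=\sum_{k<N}\frac{(2s)^k}{k!}\Gamma_{k+1},\qquad U_m=\sum_{j=1}^m|\nabla^ju|^2,\qquad W_s=H_s-Ks^NU_N .
$$

By Lemma 1,

$$
W_s(u)=\sum_{j=1}^N\frac{(2s)^{j-1}}{(j-1)!}|\nabla^ju|^2+\sum_{1\le i\le j\le N}s^jE_{ij}(s)(\nabla^iu,\nabla^ju). \tag{5}
$$

The tensors $E_{ij}$ are polynomial in $s$. For fixed $K$, their coefficients are bounded in $C^1(\Omega)$.

Let $u^{(j)}$ be the symmetrization of $\nabla^ju(x)$. It is the $j$-th derivative of $u\circ\exp_x$ at $0$, so the jet $J=(u^{(1)},\dots,u^{(N)})$ can be prescribed freely.

The difference $\nabla^ju-u^{(j)}$ is orthogonal to symmetric tensors. By the Ricci identity it has the form $\sum_{1\le i\le j-2}\mathcal R_{j-i}*u^{(i)}$. Consequently (5) also holds at $x$ with $u^{(j)}$ in place of $\nabla^ju$, for different $E_{ij}$.

**Lemma 2.** *Fix $K\ge0$, and allow constants to depend on $K$. For $0<s\le T$, the form $W_s$ is positive definite in $J$. Its minimizer subject to $u^{(1)}=\xi$ is linear in $\xi$, analytic in $s$ for $|s|\le T$, and equal to $(\xi,0,\dots,0)+O(s|\xi|)$.*

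*Let $h_s(\xi,\xi)$ be the minimum for $K=0$. Then*

$$
\min_{u^{(1)}=\xi}W_s\ge h_s(\xi,\xi)-Cs^N|\xi|^2. \tag{6}
$$

*The coefficient of $s^k$ in $h_s$ is a curvature polynomial of weight $2k$. It equals $I$ for $k=0$. For $1\le k<N$, its linear part is $\frac2{k!}\Delta^{k-1}\rho$.*

*Proof.* For $i\le j$ we have $s^j\le s\cdot s^{(i-1)/2}s^{(j-1)/2}$. So the second sum in (5) is bounded by $Cs$ times the first, which proves positivity.

Put $J'=(u^{(2)},\dots,u^{(N)})$. Divide the critical point equation for $u^{(j)}$ by $2(2s)^{j-1}/(j-1)!$. The system becomes

$$
(I+sE(s))J'=sE'(s)\xi,
$$

where $E,E'$ are polynomials with bounded coefficients. The Neumann series solves it and gives the claims about the minimizer. Evaluating $W_s=H_s-Ks^NU_N$ at this bounded minimizer gives (6).

Now let $K=0$. The Neumann series shows that the coefficients of $h_s$ are curvature polynomials. If $s$ is given weight $-2$ and $u^{(j)}$ weight $j$, then $H_s$ is homogeneous of weight 2. So the coefficient of $s^k$ has weight $2k$.

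Every term of $E'$ contains a curvature factor. Hence so does every term of $\nabla^ju$, for $j\ge2$, at the minimizer. Monomials of degree at least two therefore contribute nothing linear in the curvature, and Lemma 1 gives the stated linear part. ∎

## 3. A higher-order gradient estimate

**Proposition 3.** *There are $K,T>0$, depending only on $n,N,\kappa,r,\Lambda$, such that*

$$
W_t(P_tf)(x)\le P_t|\nabla f|^2(x)\qquad\text{for all } f\in C_c^\infty(M),\ 0<t\le T .
$$

*Proof.* Let $u=P_tf$. Regard $W=W_s(u)(y)$ as a function of the independent variables $(s,t,y)$. The estimates in Steps 1 and 2 are for $y\in\Omega$ and $0<s,t\le T$.

*Step 1: a local differential inequality.* By (3), the sum defining $H_s$ telescopes, and

$$
(\partial_s+\partial_t-\Delta)W=-s^{N-1}\Big(\frac{2^N}{(N-1)!}\Gamma_{N+1}+NKU_N-2Ks\,\square U_N\Big).
$$

Lemma 1 gives $\Gamma_{N+1}\ge|\nabla^{N+1}u|^2-CU_N$, and (4) gives $|\square U_N|\le CU_{N+1}$. Choose $K$ large and then $T$ small. The right side is then at most $-cs^{N-1}U_{N+1}$.

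*Step 2: dependence on $s$.* Put $w_1=1$ and $w_j=s^{j-2}$ for $j\ge2$. Define

$$\mathcal E_m=\sum_{j=1}^m w_j|\nabla^ju|^2,\qquad \mathcal E=\mathcal E_{N+1}.$$

The $s$-derivative of the second sum in (5) is bounded by $C\sum_{j\le N}s^{j-1}|\nabla^ju|^2\le C|\nabla u|^2+Cs\,\mathcal E_N$. For small $T$ it follows that

$$
\partial_sW\ge c\,\mathcal E_N-C|\nabla u|^2,\qquad W\ge\tfrac12|\nabla u|^2 .
$$

Choose $L\ge2\kappa$ large, decrease $T$ so that $LT\le1$, and set $F=e^{L(s-t)}W$. Then

$$
(\partial_s+\partial_t-\Delta)F\le-cs^{N-1}U_{N+1},\qquad \partial_sF\ge c\,\mathcal E_N. \tag{7}
$$

For $i\le j$, the coefficient of $\nabla^iu\otimes\nabla^ju$ in $\partial_sF$ is $O(w_j)$. Its gradient is $O(w_j)$ and its $s$-derivative is $O(w_j/s)$. Since $w_j\le\sqrt{w_iw_j}$ and $w_{j+1}\ge sw_j$, we obtain

$$
|\partial_sF|+\sqrt s\,|\nabla\partial_sF|+s\,|\partial_s^2F|\le C\mathcal E. \tag{8}
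$$

*Step 3: cutting off the variable $s$.* Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta(0)=1$, $\zeta(a)\le1-a$ on $[0,1]$, and $\zeta=0$ on $[\frac12,\infty)$. Put $z=d(x,\cdot)/r$ and $\eta=\zeta(z^{2N})^2$. Then $\eta\in C_c^\infty(\Omega)$ and $\eta(x)=1$. On $\Omega$,

$$
1-\eta\ge z^{2N},\qquad|\nabla\eta|\le C\sqrt\eta\,z^{2N-1},\qquad|\Delta\eta|\le Cz^{2N-2}. \tag{9}
$$

Define $V(t,y)=F(t\eta(y),t,y)$ on $[0,T]\times M$. Off the support of $\eta$ we have $V=e^{-Lt}|\nabla u|^2$, which is a subsolution of the heat equation by Bochner's formula. Where $s=t\eta>0$, the chain rule gives

$$
\begin{aligned}
(\partial_t-\Delta)V={}&(\partial_s+\partial_t-\Delta)F-(1-\eta)\partial_sF\\
&-t\,\Delta\eta\,\partial_sF-2t\langle\nabla\eta,\nabla\partial_sF\rangle-t^2|\nabla\eta|^2\partial_s^2F .
\end{aligned}
$$

Note that $\mathcal E\le U_{N+1}$ and $\mathcal E\le\mathcal E_N+s^{N-1}U_{N+1}$. By (7), the first line is at most

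$$
-c\,(s^{N-1}+1-\eta)\,\mathcal E\le-c_1(t^{N-1}+z^{2N})\,\mathcal E .
$$

For the last inequality, treat $\eta\ge\frac12$ and $\eta<\frac12$ separately. By (8), (9) and Young's inequality, the second line is at most

$$
C\big(tz^{2N-2}+\sqrt t\,z^{2N-1}\big)\mathcal E\le\big(c_1z^{2N}+C't^N\big)\mathcal E .
$$

For small $T$ the sum is nonpositive. By continuity, $(\partial_t-\Delta)V\le0$ everywhere.

The function $V$ is smooth, and it is bounded by (H1). Since $V(0,\cdot)=|\nabla f|^2$ and $V(t,x)=W_t(P_tf)(x)$, the claim follows from (H2). ∎

## 4. Proof of Theorem A

Let $|v|=1$ and $f\in C_c^\infty(M)$, and put $\xi=d(P_tf)_x$. Proposition 3 and (6) give

$$
2\xi(v)-P_t|\nabla f|^2(x)\le2\xi(v)-h_t(\xi,\xi)+Ct^N|\xi|^2 .
$$

Since $h_t=I+O(t)$, maximizing over $\xi$ gives $\tilde g_t(v,v)\le h_t^{-1}(v,v)+Ct^N$.

For the reverse inequality we use the identity of formal power series

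$$
e^{\tau\Delta}\,|\nabla e^{-\tau\Delta}u|^2=\sum_{k\ge0}\frac{(2\tau)^k}{k!}\Gamma_{k+1}(u). \tag{10}
$$

It follows by iterating $\partial_\tau\big[e^{\tau\Delta}\mathcal F(e^{-\tau\Delta}u)\big]=2e^{\tau\Delta}(\square\mathcal F)(e^{-\tau\Delta}u)$.

Fix $t$ and let $\xi=h_t^{-1}v$. Choose $u\in C_c^\infty(\Omega)$ whose jet at $x$ minimizes $H_t$ subject to $du(x)=\xi$. Taking a polynomial in normal coordinates times a fixed cutoff, Lemma 2 gives $\|u\|_{C^{4N}}\le C$. Put

$$f=\sum_{m<N}\frac{(-t)^m}{m!}\Delta^mu.$$

Apply Taylor's formula

$$
P_t\phi=\sum_{m<N}\frac{t^m}{m!}\Delta^m\phi+\int_0^t\frac{(t-s)^{N-1}}{(N-1)!}P_s\Delta^N\phi\,ds
$$

to $\phi=f$ and to $\phi=|\nabla f|^2$. In the first case, (H1) bounds the gradient of the remainder. Using (10) in the second case, we get

$$
d(P_tf)_x=\xi+O(t^N),\qquad P_t|\nabla f|^2(x)=H_t(u)(x)+O(t^N)=h_t(\xi,\xi)+O(t^N).
$$

Thus (1) gives $\tilde g_t(v,v)\ge h_t^{-1}(v,v)-Ct^N$.

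We have shown $\tilde g_t=h_t^{-1}+O(t^N)$, which is (2). The remaining assertions follow from Lemma 2 by inverting the power series $h_t$. The coefficients with $k<N$ do not depend on $N$, by uniqueness of asymptotic expansions. ∎

## 5. Proof of Theorem B

We first show that each derivative of $\tilde g_t$ grows at most like a power of $1/t$. We then interpolate with Theorem A.

Work in a relatively compact part of a chart. Let $v$ be a constant coordinate vector field, and let $\partial^\alpha$ denote derivatives in $(t,x)$. On $H^1(M)/\mathbb R$ define

$$
b(f,f')=\int\langle\nabla f,\nabla f'\rangle\,p_t(x,\cdot)\,d\mathrm{vol},\qquad \ell(f)=\int f\,\partial_vp_t(x,\cdot)\,d\mathrm{vol},
$$

and put $\|f\|^2=b(f,f)$. For $t>0$, both $b$ and $\ell$ depend smoothly on $(t,x)$, and $b$ is coercive. So the solution $\varphi$ of $b(\varphi,\cdot)=\ell$ depends smoothly on $(t,x)$, and $\tilde g_t(v,v)=\ell(\varphi)$.

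Let $t\le1$. By (H3) and $\partial_tp_t=\Delta_xp_t$, we have $|\partial^\alpha p_t|\le C_\alpha t^{-2|\alpha|}p_t$. Hence

$$
|(\partial^\alpha b)(f,f')|\le C_\alpha t^{-2|\alpha|}\|f\|\|f'\|,\qquad|(\partial^\alpha\ell)(f)|\le C_\alpha t^{-2|\alpha|-2}\|f\| .
$$

For the second bound, note that $\partial^\alpha\ell$ annihilates constants. So we may subtract $P_tf(x)$ from $f$, and then use Cauchy–Schwarz and the variance bound in (H1).

Apply $\partial^\alpha$ to $b(\varphi,\cdot)=\ell$ and test with $\partial^\alpha\varphi$. Induction on $|\alpha|$ gives $\|\partial^\alpha\varphi\|\le C_\alpha t^{-2|\alpha|-2}$. Therefore

$$
|\partial^\alpha\tilde g_t(v,v)|\le C_\alpha t^{-2|\alpha|-4}. \tag{11}
$$

Let $e_N=(\tilde g_t-\sum_{k<N}t^kA_k)(v,v)$. Take a space-time cube of side $t/2$ with time interval $[t/2,t]$. On it, the standard interpolation inequality, Theorem A and (11) give

$$
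\|\partial^me_N\|_\infty\le C\big(t^{-m}\|e_N\|_\infty+\|e_N\|_\infty^{1/2}\|\partial^{2m}e_N\|_\infty^{1/2}\big)\le C\,t^{N/2-2m-2}.
$$

Given $m$, choose $N>4m+4$. Then each derivative of $\tilde g_t(v,v)$ of order $m$ converges uniformly as $t\downarrow0$. This proves smoothness up to $t=0$.

Along Ricci flow,

$$\partial_t\nabla^l\mathrm{Rm}=\Delta\nabla^l\mathrm{Rm}+\sum_i\nabla^i\mathrm{Rm}*\nabla^{l-i}\mathrm{Rm}.$$

So for $k\ge1$, the coefficient of $t^k$ in $g_t$ is a curvature polynomial of weight $2k$ with linear part $-\frac2{k!}\Delta^{k-1}\rho$. By Theorem A, this linear part cancels in $D_k$. ∎

## 6. Proof of Theorem C

Write $u_{aij}=\nabla_a\nabla_i\nabla_ju$, and similarly for other orders. The Ricci and Bianchi identities give

$$
(\mathcal C_1u)_i=\rho_{ij}u_j,\qquad(\mathcal C_2u)_{ij}=\rho_{ik}u_{kj}+\rho_{jk}u_{ik}-2R_{kijl}u_{kl}+Y_{ijk}u_k .
$$

Applying (4) to Bochner's formula yields

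$$
\Gamma_3=|\nabla^3u|^2+\big(3\rho_{ij}u_{ai}u_{aj}-2R_{kijl}u_{ij}u_{kl}\big)+Z_{ijk}u_{ij}u_k+\beta_{ij}u_iu_j. \tag{12}
$$

Let $du(x)=\xi$. From $u_{aij}=u_{aji}$ and $u_{aij}-u_{iaj}=-R_{aijk}\xi_k$ we get $\nabla^3u=u^{(3)}+\Theta$, as in [G, Appendix B]. The tensors $\Theta_{aij},\Theta_{iaj},\Theta_{jai}$ have equal norms and sum to zero. The difference of the first two has squared norm $\mathcal Q(\xi,\xi)$. Hence $|\Theta|^2=\frac13\mathcal Q(\xi,\xi)$.

Use (2) with $N=4$. By Lemma 2, the minimizer is $J_0+O(t)$ with $J_0=(\xi,0,0,0)$. By (12), the critical point equation for $u^{(2)}$ gives $u^{(2)}=-\frac t2Z\xi+O(t^2)$. Substituting, we find

$$
h_t(\xi,\xi)=|\xi|^2+2t\rho(\xi,\xi)+2t^2\big(|\Theta|^2+\beta(\xi,\xi)\big)+t^3\big(\tfrac43\Gamma_4(J_0)-\tfrac12|Z\xi|^2\big)+O(t^4).
$$

It remains to show that $\Gamma_4(J_0)=\Phi(\xi)$.

At $J_0$ we have $\nabla^2u=0$ and $\nabla^3u=\Theta$. Put $\Xi=\nabla^4u$. From $\mathcal C_3u=\nabla\mathcal C_2u+[\Delta,\nabla]\nabla^2u$ we get

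$$
\begin{aligned}
(\mathcal C_3u)_{aij}={}&\nabla_aY_{ijk}\xi_k+\rho_{ik}\Theta_{akj}+\rho_{jk}\Theta_{aik}-2R_{kijl}\Theta_{akl}\\
&+\rho_{ak}\Theta_{kij}-2R_{baik}\Theta_{bkj}-2R_{bajk}\Theta_{bik}.
\end{aligned}
$$

By (4), applying $\square$ to the four summands of (12) gives, at $J_0$,

$$
\begin{gathered}
|\Xi|^2+\langle\Theta,\mathcal C_3u\rangle,\qquad 3\rho_{ij}\Theta_{abi}\Theta_{abj}-2R_{kijl}\Theta_{aij}\Theta_{akl},\\
\nabla_aZ_{ijk}\Theta_{aij}\xi_k+\tfrac12\langle Y\xi,Z\xi\rangle,\qquad\big(\tfrac12\Delta\beta+\beta\rho\big)(\xi,\xi).
\end{gathered}
$$

Their sum is $\Phi(\xi)$, provided that

$$
|\Xi|^2=\tfrac12|\Psi|^2-\tfrac1{24}|\nabla_\xi\mathrm{Rm}|^2. \tag{13}
$$

Since $\nabla^2u=0$ at $x$, the tensor $\Xi_{baij}$ is symmetric in $b,a$ as well as in $i,j$. For each of the six pairs $p$ among the four index names, let $\Xi^p$ be the rearrangement with $p$ in the first two slots.

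The product $\langle\Xi^p,\Xi^{p'}\rangle$ depends only on $m=|p\cap p'|$; call it $\alpha_m$. Since $u^{(4)}=0$, the six tensors sum to zero. So $\alpha_2+4\alpha_1+\alpha_0=0$.

The differentiated Ricci identity and the second Bianchi identity give

$$
\Psi_{baij}=\Xi^{bi}-\Xi^{ba},\qquad\nabla_\xi R_{aijb}=\Psi_{baij}-\Psi_{jaib}=\Xi^{bi}-\Xi^{ba}-\Xi^{ji}+\Xi^{ja}.
$$

Therefore $|\Psi|^2=2\alpha_2-2\alpha_1$ and $|\nabla_\xi\mathrm{Rm}|^2=4\alpha_2+4\alpha_0-8\alpha_1=-24\alpha_1$. As $\alpha_2=|\Xi|^2$, this proves (13). ∎

## 7. Proof of Theorem D

By Theorem B, $\tilde g_t-g_t=t^kD_k+O(t^{k+1})$. Comparing lengths of curves gives $\delta(t)\le Ct^k$.

If $D_k=\mathcal L_Xg$ and $\phi_s$ is the flow of $X$, then $\phi_{t^k}^*g_t=\tilde g_t+O(t^{k+1})$. Hence $\delta(t)=O(t^{k+1})$.

Now suppose that $\delta(t)=o(t^k)$ along a sequence $t\downarrow0$. We must show that $D_k$ is a Lie derivative of $g$. We pass to subsequences freely. Let $d,d_t,\tilde d_t$ be the distances of $g,g_t,\tilde g_t$. There are maps $\psi_t:M\to M$, not necessarily continuous, with

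$$
\sup_{x,y}|\tilde d_t(\psi_tx,\psi_ty)-d_t(x,y)|=o(t^k). \tag{14}
$$

*Normalization.* By the Arzelà–Ascoli argument, $\psi_t$ converges uniformly to an isometry of $g$. The compact group $\operatorname{Isom}(g)$ preserves $\tilde g_t$. So we may compose $\psi_t$ on the left with an isometry that minimizes

$$m_t=\sup_xd(\psi_tx,x).$$

Then $m_t\to0$. Write $\psi_tx=\exp_xX_t(x)$ with $|X_t|\le m_t$. Put $\lambda_t=m_t+t^k$, and assume $t^k/\lambda_t\to\vartheta\in[0,1]$.

*Linearization.* For $0<d(x,y)<\operatorname{inj}(g)$, let $\gamma:[0,l]\to M$ be the unit-speed minimizing $g$-geodesic from $x$ to $y$. Near any compact set of such pairs, $d_t$ and $\tilde d_t$ are smooth in $(t,x,y)$ for small $t\ge0$. This follows from Theorem B and the implicit function theorem.

The minimizing geodesics of both metrics converge to $\gamma$ in $C^1$. Using each as a competitor for the other metric gives

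$$\tilde d_t(x,y)-d_t(x,y)=\frac{t^k}2\int_\gamma D_k(\dot\gamma,\dot\gamma)+o(t^k).$$

By the first variation formula, (14) becomes

$$
\langle X_t(y),\dot\gamma(l)\rangle-\langle X_t(x),\dot\gamma(0)\rangle+\frac{t^k}2\int_\gamma D_k(\dot\gamma,\dot\gamma)=o(\lambda_t), \tag{15}
$$

uniformly on compact sets of such pairs.

*Passage to the limit.* Cover $M$ by finitely many small balls $O$. For each, choose points $y_1,\dots,y_n$ such that, on $\overline O$, we have $0<d(\cdot,y_i)<\operatorname{inj}(g)$ and the gradients of the $d(\cdot,y_i)$ are linearly independent. We may assume that $X_t(y_i)/\lambda_t$ converges at each of these finitely many points.

Equation (15) with $y=y_1,\dots,y_n$ is then an invertible linear system for $X_t(x)/\lambda_t$. Its coefficients are smooth in $x$, and its right side converges uniformly to a smooth limit. So $X_t/\lambda_t$ converges uniformly on $M$ to a smooth vector field $X$.

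Dividing (15) by $\lambda_t$ now gives $\int_\gamma(\mathcal L_Xg+\vartheta D_k)(\dot\gamma,\dot\gamma)=0$ for every short geodesic. Thus $\mathcal L_Xg+\vartheta D_k=0$.

If $\vartheta=0$, then $X$ is a Killing field and $m_t/\lambda_t\to1$. Composing $\psi_t$ with the flow of $X$ for time $-\lambda_t$ reduces its displacement to $o(\lambda_t)$. This contradicts the minimality of $m_t$. Hence $\vartheta>0$, and $D_k=\mathcal L_{-X/\vartheta}\,g$. ∎

## 8. Proof of Theorem E

### The metric

Fix $\nu>0$. On $SU(2)\times SU(2)$ take left-invariant frames $(e_1,e_2,b_1)$ and $(e_3,e_4,b_2)$ of the two factors, with

$$
[e_1,e_2]=2b_1,\qquad[b_1,e_1]=2\nu e_2,\qquad[e_2,b_1]=2\nu e_1,
$$

and likewise in the second factor. Declare $e_1,\dots,e_4$ to be orthonormal and orthogonal to $\mathcal V=\operatorname{span}(b_1,b_2)$. Let $G_{ij}=\langle b_i,b_j\rangle$ be positive definite, with $G_{11}=G_{22}$.

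This is a connection metric on a $T^2$-bundle over a product of two spheres of curvature $4\nu$. Its fibres are flat and totally geodesic, and its curvature form is parallel on the base. By O'Neill's formulas [B, Chapter 9], the nonzero curvature components, up to symmetries, are

$$
\begin{gathered}
R_{1221}=R_{3443}=4\nu-3G_{11},\qquad R_{1234}=2G_{12},\qquad R_{1324}=-R_{1423}=G_{12},\\
R(e_\alpha,z,w,e_\alpha)=\langle b_i,z\rangle\langle b_i,w\rangle .
\end{gathered}
$$

In the last formula $z,w\in\mathcal V$, the vector $e_\alpha$ lies in the $i$-th factor, and there is no summation. Hence

$$
\rho=(4\nu-2G_{11})\,g\ \text{ on }\mathcal V^\perp,\qquad\rho(b_i,b_j)=2(G^2)_{ij},\qquad\rho(\mathcal V,\mathcal V^\perp)=0. \tag{16}
$$

### The second-order term vanishes

Take $G_{11}=G_{22}=1$ and $G_{12}=q$. Conjugation by $T^2$ and the exchange of the factors are isometries. So $\mathcal S$ and $\mathcal Q$ are multiples of $g$ on $\mathcal V^\perp$ and have no mixed components.

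For $\xi\in\mathcal V$, put $p_i=\langle b_i,\xi\rangle$ and $|p|^2=p_1^2+p_2^2$. The list of components gives

$$
\begin{aligned}
\mathcal S(\xi,\xi)&=2(4\nu-2)|p|^2,&\mathcal S(e_1,e_1)&=(4\nu-2)(4\nu-3)+2(1+q^2),\\
\mathcal Q(\xi,\xi)&=4|p|^2,&\mathcal Q(e_1,e_1)&=2(4\nu-3)^2+12q^2+2 .
\end{aligned}
$$

Thus $\mathcal Q=3\mathcal S$, which means $D_2=0$, exactly when

$$
\nu=\tfrac23,\qquad q^2=\tfrac{14}{27}. \tag{17}
$$

We fix these values. Since $q^2<1$, they define a Riemannian metric, and it is not flat.

### The Ricci flow to third order

By (16) and the scale invariance of the Ricci tensor, $g_t$ equals $a(t)g$ on $\mathcal V^\perp$ and has Gram matrix $G(t)$ on $\mathcal V$, where

$$
\dot a=-8\nu+4G_{11}/a,\qquad\dot G=-4G^2/a^2 .
$$

So $\dot a(0)=-\frac43$ and $\ddot a(0)=\frac{16}3-16(1+q^2)$. It follows that $a^{-2}=1+\frac83t+16(1+q^2)t^2+O(t^3)$. Since $\frac d{dt}G^{-1}=4a^{-2}I$, we get

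$$
g_t^{-1}(\xi,\xi)=p^{\mathsf T}G(t)^{-1}p=|\xi|^2+|p|^2\Big(4t+\frac{16}3t^2+\frac{7872}{243}t^3\Big)+O(t^4). \tag{18}
$$

### The third-order term does not vanish

We insert a test function in (2). Near a point $o$, use stereographic coordinates $(x_i,y_i)$ on the base and a fibre coordinate $\theta\in\mathcal V$, all vanishing at $o$. With $s_i=x_i^2+y_i^2$ and a suitable trivialization,

$$
g=\sum_i\frac{dx_i^2+dy_i^2}{(1+\nu s_i)^2}+\Big|d\theta-\sum_ib_i\frac{x_i\,dy_i-y_i\,dx_i}{1+\nu s_i}\Big|^2 .
$$

On functions of $(s_1,s_2,\theta)$, the Laplacian is

$$
\Delta=\sum_i\Big[4(1+\nu s_i)^2\,\partial_{s_i}s_i\partial_{s_i}+s_i\,\partial_{b_i}^2\Big]+\Delta_\theta .
$$

Put $\theta_i=\langle b_i,\theta\rangle$ and $u=\langle\xi,\theta\rangle-\frac13\sum_ip_is_i\theta_i$. Then $du(o)=\xi$.

We compute with formal power series in $t$. Write $\mathbb E\phi=(e^{t\Delta}\phi)(o)$ and $\sigma_i=e^{-t\Delta}s_i$. Then

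$$f:=e^{-t\Delta}u=\langle\xi,\theta\rangle-\tfrac13\sum_ip_i\sigma_i\theta_i,$$

$$
|\nabla f|^2=\Big|\xi-\tfrac13\sum_ip_i\sigma_ib_i\Big|^2+\sum_js_j\Big(p_j-\tfrac13\sum_iG_{ij}p_i\sigma_i\Big)^2+\tfrac19\sum_ip_i^2\theta_i^2|\nabla\sigma_i|^2 .
$$

We have $\mathbb E\sigma_i=0$, and $\mathbb E$ is multiplicative on products $\phi_1(s_1)\phi_2(s_2)$. With $s=s_1$ and $\sigma=\sigma_1$, this gives

$$
\mathbb E|\nabla f|^2=|\xi|^2+|p|^2\Big[\mathbb Es-\tfrac23\mathbb E(s\sigma)+\tfrac19\Big(\mathbb E\sigma^2+\mathbb E(s\sigma^2)+q^2\,\mathbb Es\,\mathbb E\sigma^2+\mathbb E(\theta_1^2|\nabla\sigma|^2)\Big)\Big]. \tag{19}
$$

The moments follow from $\frac d{dt}\mathbb E\phi=\mathbb E\Delta\phi$, for $\phi$ independent of $t$, and from

$$
\Delta s^m=4m^2s^{m-1}(1+\nu s)^2,\qquad\Delta(s^m\theta_1^2)=\theta_1^2\,\Delta s^m+2s^m(1+s_1+q^2s_2).
$$

First, $\mathbb Es^m=O(t^m)$, $\mathbb E(s^m\theta_1^2)=O(t^{m+1})$, and $\mathbb E\theta_1^2=2t+4(1+q^2)t^2+O(t^3)$. Next, modulo $t^4$,

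$$
\begin{gathered}
\mathbb Es=4t+16\nu t^2+\tfrac{256}3\nu^2t^3,\qquad\mathbb Es^2=32t^2+\tfrac{1280}3\nu t^3,\qquad\mathbb Es^3=384t^3,\\
\mathbb E(s\theta_1^2)=8t^2+\big(\tfrac{80}3+16q^2+32\nu\big)t^3,\qquad\mathbb E(s^2\theta_1^2)=64t^3 .
\end{gathered}
$$

Up to terms of total degree at least three in $(s,t)$,

$$\sigma=(1-8\nu t)(s-\mathbb Es),\qquad|\nabla\sigma|^2=4s+8\nu s^2-64\nu ts.$$

Hence, modulo $t^4$,

$$
\begin{gathered}
\mathbb E(s\sigma)=16t^2+\tfrac{512}3\nu t^3,\qquad\mathbb E\sigma^2=16t^2+\tfrac{128}3\nu t^3,\qquad\mathbb E(s\sigma^2)=192t^3,\\
\mathbb E(\theta_1^2|\nabla\sigma|^2)=32t^2+\big(\tfrac{320}3+64q^2+128\nu\big)t^3 .
\end{gathered}
$$

The bracket in (19) is therefore

$$
4t+\Big(16\nu-\frac{16}3\Big)t^2+\Big(\frac{256}3\nu^2-\frac{2560}{27}\nu+\frac{896}{27}+\frac{128}9q^2\Big)t^3+O(t^4).
$$

Insert the values (17). By (2) and (10),

$$
\tilde g_t^{-1}(\xi,\xi)\le|\xi|^2+|p|^2\Big(4t+\frac{16}3t^2+\frac{3712}{243}t^3\Big)+O(t^4).
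$$

Since $D_2=0$, we have $\tilde g_t^{-1}=g_t^{-1}-t^3D_3+O(t^4)$. Comparison with (18) yields

$$
D_3(\xi,\xi)\ge\frac{4160}{243}\,|p|^2\qquad(\xi\in\mathcal V).
$$

In particular, $D_3(b_1,b_1)>0$ everywhere. The orbits of the unit Killing field $b_1$ are closed geodesics, and $(\mathcal L_Xg)(\dot\gamma,\dot\gamma)$ integrates to zero over any closed geodesic. So $D_3$ is not a Lie derivative of $g$, and Theorem D gives $\delta(t)\asymp t^3$.

For $n>6$, take the product with a flat torus. The identity $\mathcal Q=3\mathcal S$ persists, and the same test function and closed geodesics give the same conclusions. ∎
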